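\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf $M$-hyponormal operators with thin spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
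\end{center}

\vspace{.5cm}\hrule\vspace{.3cm}
\noindent{\bf Abstract}

\vspace{.2cm}\noindent
By Putnam's theorem, a hyponormal operator whose spectrum has area zero is normal. We show that this fails for $M$-hyponormal operators and that the critical Hausdorff dimension of the spectrum is one. An $M$-hyponormal operator has a local spectral function on every open set in which its spectrum has dimension at most one, and it is normal if this holds for the whole spectrum. On the other hand, every Ahlfors regular compact set of dimension $d\in(1,2)$ is the spectrum of a completely non-normal $M$-hyponormal operator. These operators are not quasisimilar to hyponormal ones.

\vspace{.3cm}\hrule

\section{Introduction}
In 1970 C.\,R.~Putnam showed in \cite{pu} that for a hyponormal operator $T$ in a Hilbert space $\calH$ the number $\pi\|T^*T-TT^*\|$ does not exceed the area of the spectrum $\sigma(T)$. Thus, $T$ is normal if $\sigma(T)$ has area zero. Hyponormality is the case $M=1$ of the condition
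\begin{equation}\label{e:M}
\|(T-\la)^*x\|\,\le\,M\,\|(T-\la)x\|\qquad\text{for all }x\in\calH,\ \la\in\C.
\end{equation}
Operators which satisfy \eqref{e:M} with some $M\ge1$ are called {\it $M$-hyponormal}. The notion is due to J.\,G.~Stampfli and was studied by B.\,L.~Wadhwa in 1974, see \cite{w}.

Large parts of the theory of hyponormal operators carry over to this class. An $M$-hyponormal operator which is similar to a normal operator is normal \cite{sw1}, and the construction of a generalized scalar extension in \cite{put} needs nothing but \eqref{e:M}. Normality is also known for special thin spectra, such as finite sets and subsets of a line or of a smooth curve, see \cite{w,r,sw2}. Moreover, an estimate for the self-commutator which goes back to M.~Radjabalipour \cite{r} yields normality if $\sigma(T)$ has analytic capacity zero (cf.\ Remark \ref{r:cap}). This excludes every spectrum which contains a non-degenerate continuum. Putnam's theorem itself has been extended to $p$-hyponormal operators \cite{ci} and to operators of class A \cite{cy}; for recent work on normality criteria and on commuting tuples see \cite{sk,crs}. None of these extensions covers \eqref{e:M}. To our knowledge it has remained open whether an $M$-hyponormal operator with spectrum of area zero is normal, and how thin the spectrum has to be otherwise.

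We answer both questions. The first answer is negative: by Theorem \ref{t:ex}, every Ahlfors regular compact set of dimension $d\in(1,2)$, for instance the von Koch curve, is the spectrum of a completely non-normal $M$-hyponormal operator. Theorem \ref{t:lsf} shows that the bound $d>1$ is exact. For each $M$ there is a number $d(M)>1$ such that an $M$-hyponormal operator has a local spectral function on every open set in which the spectrum has $d(M)$-dimensional Hausdorff measure zero. In particular, the operator is normal whenever its spectrum has Hausdorff dimension at most one. No regularity of the spectrum is required, and its analytic capacity may be positive.

A related question arises in the theory of normal operators in Krein spaces. In \cite{p} F.~Philipp proved that, at a spectral point $\la$ of positive type of such an operator $S$, the approximate eigensequences for $S-\la$ are also approximate eigensequences for $S^+-\ol\la$, where $S^+$ is the Krein space adjoint. Where the converse holds as well, he obtained a local spectral function. His construction examines the approximate eigenvectors belonging to a small disk by means of the operators $(S^+-\ol\la)(S-\la)$, derives estimates which are uniform in $\la$, and assembles the local pieces over a finite covering. Condition \eqref{e:M} is a uniform version of the same one-sided relation, with the Hilbert space adjoint in place of $S^+$. We also combine local pieces and obtain a local spectral function, although the theorems of \cite{p} do not apply here. The local pieces are now described by seminorms instead of commuting projections, and their lack of orthogonality has to be controlled on all scales.

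For this we borrow three ideas. The first is M.~Putinar's use of $\dbar$-identities for hyponormal operators \cite{put}. The second is the covering argument behind Painlev\'e's theorem \cite{g}. The third is the way in which uniform convexity produces $\ell^p$-estimates for bases in \cite{gg,j}. The new point is an induction over scales in which a resolvent bound and an $\ell^p$-estimate are deduced from each other.

Section \ref{s:appr} introduces the local seminorms and collects their basic properties. The local spectral function is constructed in section \ref{s:lsf}. Section \ref{s:ex}, which can be read independently, contains the counterexamples.

\section{Approximate eigenvectors and local seminorms}\label{s:appr}
All Hilbert spaces are complex and all operators are bounded. The inner product $(\cdot\,,\cdot)$ is linear in the first argument. We write $\rho(T)$ for the resolvent set of $T\in L(\calH)$ and $R(\la):=(T-\la)^{-1}$ for $\la\in\rho(T)$. Planar Lebesgue measure is denoted by $m$, the $d$-dimensional Hausdorff measure by $\Lambda_d$, and the open disk with center $z$ and radius $r$ by $B_r(z)$. An {\it approximate eigensequence} for an operator $S$ is a sequence of unit vectors $x_n$ with $Sx_n\to0$. We use the following notion from \cite[Definition 2.2]{p}.

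\begin{defn}
Let $\calS\subset\C$ be open. A {\it local spectral function} for $T$ on $\calS$ assigns to each Borel set $\Delta$ with $\ol\Delta\subset\calS$ a bounded projection $E(\Delta)$ such that
\begin{enumerate}
\item[(S1)] $E$ is multiplicative and strongly countably additive,
\item[(S2)] $E(\Delta)$ commutes with every operator which commutes with $T$,
\item[(S3)] $\sigma(T|E(\Delta)\calH)\subset\ol{\sigma(T)\cap\Delta}$ and $\sigma(T|(I-E(\Delta))\calH)\subset\ol{\sigma(T)\setminus\Delta}$.
\end{enumerate}
\end{defn}

We shall also need Rosenblum's corollary \cite{rr}: if $S_1$ and $S_2$ have disjoint spectra and $S_1W=WS_2$, then $W=0$.

In this section and the next, $T$ satisfies \eqref{e:M} with a fixed $M\ge1$. As in \cite{p}, we associate with $T$ the selfadjoint operators
$$
A(\la):=(T-\la)^*(T-\la),\qquad\la\in\C.
$$
They provide a measurable version of the factorization from \cite{do}.

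\begin{lem}\label{l:factor}
Let $\calK$ be a Hilbert space and let $B:\C\to L(\calH,\calK)$ be norm continuous with $\|B(\la)x\|\le b\|(T-\la)x\|$ for all $x$ and $\la$. Then there are operators $F(\la)\in L(\calH,\calK)$ with
$$
\|F(\la)\|\le b\quad\text{and}\quad F(\la)(T-\la)=B(\la),\qquad\la\in\C,
$$
such that each of the functions $\la\mapsto F(\la)x$ is the pointwise limit of a sequence of continuous functions.
\end{lem}
\begin{proof}
Put $F(\la)(T-\la)x:=B(\la)x$, extend $F(\la)$ by continuity to the closure of $\ran(T-\la)$, and let it vanish on the orthogonal complement. The operators $(T-\la)(A(\la)+\frac1n)^{-1}(T-\la)^*$ converge strongly to the orthogonal projection onto that closure. Hence, $F(\la)$ is the strong limit of $B(\la)(A(\la)+\frac1n)^{-1}(T-\la)^*$.
\end{proof}

In particular, $F(\cdot)x$ can be integrated over segments and squares. By $K(\la)$ we denote the operators obtained for $B(\la)=(T-\la)^*$. We have $\|K(\la)\|\le M$. On $\rho(T)$ we have $K(\la)=(T^*-\ol\la)R(\la)$ and therefore
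\begin{equation}\label{e:dbar}
\dbar K(\la)=-R(\la),\qquad\la\in\rho(T).
\end{equation}

Let $\calY$ be the linear space of those $y\in\calH$ for which there exists $b_y\ge0$ with
$$
|(x,y)|\,\le\,b_y\|(T-\la)x\|\qquad\text{for all }x\in\calH,\ \la\in\C.
$$
For $y\in\calY$ we denote by $F_y(\la)$ the functionals which Lemma \ref{l:factor} yields for $B(\la)=(\cdot\,,y)$. Thus, $F_y(\la)x=(R(\la)x,y)$ for $\la\in\rho(T)$. The estimate \eqref{e:comm} below is essentially from \cite{r}.

\begin{lem}\label{l:Y}
The closure of $\calY$ reduces $T$, and $T|\calY^\perp$ is normal.
\end{lem}
\begin{proof}
Set $C:=T^*T-TT^*=A(\la)-(T-\la)(T-\la)^*$. By \eqref{e:M},
$$
\|Cx\|\le(1+M)\|T-\la\|\,\|(T-\la)x\|.
$$
For $|\la|\ge\|T\|+1$ we also have $\|x\|\le\|(T-\la)x\|$. Hence, there is $b\ge0$ with
\begin{equation}\label{e:comm}
\|Cx\|\le b\|(T-\la)x\|\qquad\text{for all }x\in\calH,\ \la\in\C,
\end{equation}
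and so $\ran C\subset\calY$. If $y\in\calY$, then $|(x,T^*y)|\le b_y\|T\|\,\|(T-\la)x\|$, and
$$
|(x,Ty)|\le b_y\|(T-\la)T^*x\|=b_y\|T^*(T-\la)x-Cx\|\le b_y(\|T\|+b)\|(T-\la)x\|.
$$
Therefore, $\calY$ is invariant under $T^*$ and $T$. Finally, $\calY^\perp\subset\ker C$.
\end{proof}

\begin{rem}\label{r:cap}
For $y\in\calY$ the function $(R(\cdot)x,y)$ is bounded on $\rho(T)$. If $\sigma(T)$ has analytic capacity zero, it follows that $\calY=\{0\}$, and $T$ is normal.
\end{rem}

By a {\it square} $Q$ we mean a closed square with sides parallel to the axes. Its center is denoted by $z_Q$ and its side length by $\ell_Q$.

\begin{defn}
For a square $Q$ and $x\in\calH$ we set
$$
n_Q(x):=\min_{v\in\calH}\big(\|x-(T-z_Q)v\|+2\ell_Q\|v\|\big).
$$
\end{defn}

The minimum exists by weak compactness. Clearly, $n_Q$ is a seminorm with $n_Q(x)\le\|x\|$. By duality, $n_Q(x)$ is the supremum of $|(x,u)|$ over all $u$ with $\|u\|\le1$ and $\|(T-z_Q)^*u\|\le2\ell_Q$. So it measures the part of $x$ which is seen by the approximate eigenvectors of $T^*$ belonging to $Q$. Only the definition is used in the proofs.

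\begin{lem}\label{l:contour}
Let $(F,b)$ be either $(K,M)$ or $(F_y,b_y)$ with $y\in\calY$. Let $q$ be a function on the square $Q$ with $|q|\le1$ and Lipschitz constant at most $\kappa$. Then for all $x\in\calH$
$$
\Big\|\oint_{\partial Q}q(\la)F(\la)x\,d\la\Big\|\,\le\,4b\,\ell_Q\big(n_Q(x)+\kappa\ell_Q\|x\|\big).
$$
\end{lem}
\begin{proof}
Since $|q-q(z_Q)|\le\kappa\ell_Q$ on $Q$, it suffices to treat $q=1$ and $\kappa=0$. If $x=u+(T-z_Q)v$, then
$$
F(\la)x=F(\la)\big(u+(\la-z_Q)v\big)+B(\la)v.
$$
On $\partial Q$ the first summand has norm at most $b(\|u\|+\ell_Q\|v\|)$. The integral of the second summand is zero if $F=F_y$, and it equals $-2i\ell_Q^2v$ if $F=K$. As $M\ge1$, in both cases the whole integral has norm at most $4b\ell_Q(\|u\|+2\ell_Q\|v\|)$.
\end{proof}

\section{The local spectral function}\label{s:lsf}
This section is devoted to our first main result.

\begin{thm}\label{t:lsf}
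For every $M\ge1$ there exists $d(M)>1$ with the following property. Let $T$ satisfy \eqref{e:M} and let $\calS\subset\C$ be an open set with
$$
\Lambda_{d(M)}(\sigma(T)\cap\calS)=0.
$$
Then $T$ is an orthogonal sum $T=T_0\oplus T_1$, where $T_0$ is normal and $\calS\subset\rho(T_1)$. The operator $T$ has a local spectral function on $\calS$ which consists of orthogonal projections, and for $\la\in\calS$ the operators $T-\la$ and $(T-\la)^*$ have the same approximate eigensequences.
\end{thm}

Let $N$ be the least integer with $N\ge(500M)^4$, and put
$$
\delta:=\frac1{32N^2},\qquad p:=64N^2\log N,\qquad\veps:=\frac1{4p},\qquad d:=d(M):=1+\veps.
$$
These numbers satisfy
\begin{equation}\label{e:const}
N^2(1-\delta)^p\le1,\qquad N^{8\veps}\le2,\qquad N^{d-2}\le\tfrac12.
\end{equation}

Fix a square $Q_0$. The {\it children} of a square are the $N^2$ congruent squares into which it can be divided. The square $Q_0$ and all its descendants are called {\it cells}. For a finite family $\calF$ of cells and a cell $Q$ we write
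$$
|\calF|:=\sum_{P\in\calF}\ell_P^d\qquad\text{and}\qquad\calF_Q:=\{P\in\calF:P\subset Q\}.
$$
We call $\calF$ a {\it net} if none of its members contains another one and
\begin{enumerate}
\item[(N1)] the union of $\calF$ is a neighborhood of $\sigma(T)\cap Q_0$ relative to $Q_0$,
\item[(N2)] $|\calF_Q|\le\ell_Q^d$ for every cell $Q$.
\end{enumerate}
The proof of Theorem \ref{t:lsf} rests on three lemmas.

\begin{lem}\label{l:net}
If $\Lambda_d(\sigma(T)\cap Q_0)=0$, then there are nets $\calF$ with arbitrarily small $|\calF|$.
\end{lem}
\begin{proof}
Cover the compact set $\sigma(T)\cap Q_0$ by finitely many open disks with radii $r_j\le\ell_{Q_0}/2$ and small $\sum r_j^d$. The $j$-th disk meets at most four cells of the generation whose side length lies in $[2r_j,2Nr_j)$. These cells form a family $\calF'$ with (N1) and $|\calF'|\le4(2N)^d\sum r_j^d$.

Only finitely many families with (N1) consist of cells which are at least as large as the smallest member of $\calF'$. Let $\calF$ be one of them with minimal $|\calF|$. Then no member contains another one. If (N2) failed for $Q$, we could decrease $|\calF|$ by replacing $\calF_Q$ with $\{Q\}$.
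\end{proof}

Let a net $\calF$ be given. A cell $Q$ is called {\it free} if it is not contained in a member of $\calF$. For a free cell $Q$ let $D_Q$ be the closure of $Q\setminus\bigcup\calF_Q$. It is a finite union of cells whose interiors do not meet $\bigcup\calF$. Hence, (N1) implies $D_Q\subset\rho(T)$. The members of $\calF_Q$ have side length at most $\ell_Q/N$. So, by (N2) and \eqref{e:const},
\begin{equation}\label{e:area}
\sum_{P\in\calF_Q}\ell_P^2\,\le\,\Big(\frac{\ell_Q}N\Big)^{2-d}\ell_Q^d\,\le\,\frac{\ell_Q^2}2,\qquad m(D_Q)\ge\frac{\ell_Q^2}2.
\end{equation}
If $G$ is a function which is integrable over segments and of class $C^1$ on $\rho(T)$, then Green's formula gives
\begin{equation}\label{e:green}
2i\int_{D_Q}\dbar G\,dm=\oint_{\partial Q}G\,d\la-\sum_{P\in\calF_Q}\oint_{\partial P}G\,d\la.
\end{equation}
Indeed, the contributions of all edges which do not belong to $\partial D_Q$ cancel.

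\begin{lem}\label{l:step}
Let $Q$ be a free cell such that
\begin{equation}\label{e:hyp}
\sum_{P\in\calF_Q}\ell_P\,n_P(x)\,\le\,3\ell_Q\|x\|\qquad\text{for all }x\in\calH.
\end{equation}
Then the following holds.
\begin{enumerate}
\item[{\rm(a)}] If $q\in C^1(\C)$ satisfies $|q|\le1$ on $Q$ and has Lipschitz constant at most $1/\ell_Q$ there, then
$$
\Big\|\int_{D_Q}q(\la)R(\la)\,dm(\la)\Big\|\,\le\,11M\ell_Q.
$$
\item[{\rm(b)}] For all $x\in\calH$ we have $\sum_{Q'}n_{Q'}(x)^p\le N^{1/2}\,n_Q(x)^p$, where $Q'$ runs through the children of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\ell:=\ell_Q$ and $D:=D_Q$. Let $\|x\|=1$ and apply \eqref{e:green} to $G=qK(\cdot)x$. By \eqref{e:dbar} we have $\dbar G=(\dbar q)Kx-qRx$ on $D$. Lemma \ref{l:contour}, \eqref{e:area} and \eqref{e:hyp} now yield
$$
\Big\|\int_DqRx\,dm\Big\|\le M\ell+2M\ell+2M\sum_{P\in\calF_Q}\Big(\ell_Pn_P(x)+\frac{\ell_P^2}\ell\Big)\le11M\ell,
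$$
which is (a).

For (b) we first consider a unit vector $u$ and two children $Q_1,Q_2$ whose centers $z_1,z_2$ have distance $r\ge400M\ell/N$. We claim that
\begin{equation}\label{e:gain}
\min\{n_{Q_1}(u),n_{Q_2}(u)\}\,\le\,1-\delta.
\end{equation}
Set
$$
v_1:=\frac1{(z_1-z_2)\,m(D)}\int_D(\la-z_2)R(\la)u\,dm(\la),\qquad w_1:=(T-z_1)v_1,
$$
and define $v_2,w_2$ by interchanging the indices. The identity
$$
(\la-z_2)(T-z_1)-(\la-z_1)(T-z_2)=(z_1-z_2)(T-\la)
$$
shows that $w_1+w_2=u$. We have $(T-z_j)R(\la)=I+(\la-z_j)R(\la)$, and (a) applies to the functions $(\la-z_j)/(2\ell)$ and $(\la-z_1)(\la-z_2)/(4\ell^2)$. Together with \eqref{e:area} this gives
$$
\|v_j\|\le\frac{44M}r\qquad\text{and}\qquad\|w_j\|\le\frac{2\ell}r+\frac{88M\ell}r\le N,\qquad j=1,2.
$$
In particular, $2\ell_{Q_j}\|v_j\|\le\frac14$. For at least one index $j$ we have $\Re(u,w_j)\ge\frac12$. For this $j$ and $t>0$,
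$$
n_{Q_j}(u)\le\|u-tw_j\|+\frac t4\le\big(1-t+t^2N^2\big)^{1/2}+\frac t4\le1-\frac t4+\frac{t^2N^2}2.
$$
The choice $t=1/(4N^2)$ proves \eqref{e:gain}.

Now let $x=u+(T-z_Q)v$ with $n_Q(x)=\|u\|+2\ell\|v\|$. For every child $Q'$ we have $|z_Q-z_{Q'}|+2\ell_{Q'}\le\ell$. Hence, $n_{Q'}((T-z_Q)v)\le\ell\|v\|$ and
$$
n_{Q'}(x)\le n_{Q'}(u)+\ell\|v\|\le n_Q(x).
$$
If $n_{Q'}(u)\le(1-\delta)\|u\|$, we even obtain $n_{Q'}(x)\le(1-\delta)n_Q(x)$. By \eqref{e:gain}, the centers of the remaining children have mutual distances less than $400M\ell/N$. So their number is at most $(400M+1)^2\le N^{1/2}-1$. Consequently,
$$
\sum_{Q'}n_{Q'}(x)^p\le\big(N^{1/2}-1+N^2(1-\delta)^p\big)n_Q(x)^p,
$$
and (b) follows from \eqref{e:const}.
\end{proof}

The next lemma shows that the assumption \eqref{e:hyp} is in fact always satisfied.

\begin{lem}\label{l:ind}
Every free cell $Q$ satisfies \eqref{e:hyp}. More precisely, if the members of $\calF_Q$ have side length at most $N^{-k_0}\ell_Q$ and $\|x\|=1$, then
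\begin{equation}\label{e:fine}
\sum_{P\in\calF_Q}\ell_P\,n_P(x)\,\le\,2\ell_Q^{-\veps}|\calF_Q|+\ell_Q\sum_{k\ge\max\{9,k_0\}}N^{2-k/4}.
\end{equation}
\end{lem}
\begin{proof}
By (N2), and since $\sum_{k\ge9}N^{2-k/4}\le1$, the estimate \eqref{e:fine} implies \eqref{e:hyp}. Both are trivial if $\calF_Q$ is empty, which is the case for all sufficiently small free cells. We proceed by induction from small cells to large ones. So, assume that \eqref{e:hyp} holds for all free cells which are smaller than $Q$.

For $k\ge1$ let $\calG_k$ be the set of cells in $Q$ which have side length $N^{-k}\ell_Q$ and a free parent. Each member of $\calF_Q$ belongs to some $\calG_k$. The members of $\calG_{k+1}$ are the children of the free members of $\calG_k$, and to the latter Lemma \ref{l:step}(b) applies. As $\calG_1$ has $N^2$ elements, we obtain
\begin{equation}\label{e:lp}
\sum_{P\in\calG_k}n_P(x)^p\,\le\,N^{2+k/2},\qquad k\ge1.
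\end{equation}
The cells $P\in\calF_Q$ with $n_P(x)\le2(\ell_P/\ell_Q)^\veps$ contribute at most $2\ell_Q^{-\veps}|\calF_Q|$ to the sum in \eqref{e:fine}. Every other $P\in\calF_Q\cap\calG_k$ satisfies $2N^{-\veps k}<n_P(x)\le1$. By \eqref{e:const} this is only possible for $k\ge9$. By \eqref{e:lp} there are at most $N^{2+k/2+\veps pk}=N^{2+3k/4}$ such cells in $\calG_k$, and each of them contributes at most $N^{-k}\ell_Q$. This proves \eqref{e:fine}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:lsf}}]
Let $T_0:=T|\calY^\perp$ and $T_1:=T|\ol\calY$. By Lemma \ref{l:Y}, $T=T_0\oplus T_1$ and $T_0$ is normal. In steps 1 and 2 we show that $\calS\subset\rho(T_1)$. The operator $T_1$ satisfies the assumptions of the theorem, so in these two steps we may suppose that $T=T_1$ and that $\calY$ is dense in $\calH$. Step 3 provides the local spectral function.

\medskip\noindent{\bf 1.} Let $\la_0\in\calS$ and choose a square $Q_0\subset\calS$ with center $\la_0$ and side length $\ell$. By Lemma \ref{l:net} there are nets $\calF^{(\nu)}$ with $|\calF^{(\nu)}|\to0$, and we may assume that $Q_0$ is free for all of them. Denote the corresponding sets $D_{Q_0}$ by $D_\nu$. The side lengths in $\calF^{(\nu)}$ tend to zero uniformly. Hence, by \eqref{e:fine}, for each $x\in\calH$ we have
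\begin{equation}\label{e:zero}
\sum_{P\in\calF^{(\nu)}}\ell_Pn_P(x)\to0\qquad\text{and}\qquad m(Q_0\setminus D_\nu)=\sum_{P\in\calF^{(\nu)}}\ell_P^2\to0.
\end{equation}
Fix $x\in\calH$ and $y\in\calY$. The function $f(\la):=F_y(\la)x$ is bounded and Borel measurable, and it is holomorphic on $\rho(T)$. Let $\varphi$ be a smooth function with $|\varphi|\le1$ and compact support in the interior of $Q_0$. By \eqref{e:green},
$$
2i\int_{D_\nu}(\dbar\varphi)f\,dm=-\sum_{P\in\calF^{(\nu)}}\oint_{\partial P}\varphi f\,d\la.
$$
The right hand side tends to zero by Lemma \ref{l:contour} and \eqref{e:zero}. Thus, $\int(\dbar\varphi)f\,dm=0$. By Weyl's lemma, $f$ agrees almost everywhere in the interior of $Q_0$ with a holomorphic function. By continuity, the two functions agree at all points of $\rho(T)$ in that interior.

\medskip\noindent{\bf 2.} Let $\zeta\in\rho(T)$ with $|\zeta-\la_0|<\ell/4$. Choose a smooth function $q$ which is radial about $\zeta$, is supported in $B_{\ell/4}(\zeta)$, takes values in $[0,1]$, has Lipschitz constant at most $1/\ell$, and satisfies $\int q\,dm=\gamma\ell^2$ with an absolute constant $\gamma>0$. Step 1, the mean value property and \eqref{e:zero} give
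$$
\gamma\ell^2\,(R(\zeta)x,y)=\int qf\,dm=\lim_{\nu\to\infty}\int_{D_\nu}q(\la)\,(R(\la)x,y)\,dm(\la).
$$
By Lemmas \ref{l:ind} and \ref{l:step}(a), the modulus of the limit is at most $11M\ell\|x\|\|y\|$. Since $\calY$ is dense, we conclude that
$$
\|R(\zeta)\|\le\frac{11M}{\gamma\ell}.
$$
The set $\sigma(T)\cap Q_0$ has area zero, so $\la_0$ is a limit of such points $\zeta$. As the resolvent stays bounded along them, $\la_0\in\rho(T)$.

\medskip\noindent{\bf 3.} We return to $T=T_0\oplus T_1$. Let $E_0$ be the spectral measure of $T_0$ and put $E(\Delta):=E_0(\Delta)\oplus0$. Then (S1) is obvious, and (S3) follows from $\calS\subset\rho(T_1)$. Let $W=(W_{ij})_{i,j=0}^1$ commute with $T$. By Fuglede's theorem, $W_{00}$ commutes with $E_0(\Delta)$. The spectra of $T_1$ and of the restriction of $T_0$ to $\ran E_0(\Delta)$ are disjoint. Hence, Rosenblum's corollary yields $E_0(\Delta)W_{01}=0$ and $W_{10}E_0(\Delta)=0$, and (S2) follows.

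Finally, let $\la\in\calS$. Along an approximate eigensequence for $T-\la$ or for $(T-\la)^*$ the components in $\ol\calY$ tend to zero, because $T_1-\la$ is invertible. The last assertion is now a consequence of the normality of $T_0$.
\end{proof}

Recall that an operator is {\it completely non-normal} if it has no non-zero reducing subspace on which it is normal. The next corollary is immediate from Theorem \ref{t:lsf}.

\begin{cor}\label{c:dim1}
An $M$-hyponormal operator whose spectrum has Hausdorff dimension less than $d(M)$ is normal. This applies for every $M$ if the dimension is at most one, in particular if the spectrum has $\sigma$-finite length. If $T$ is $M$-hyponormal and completely non-normal, then every non-empty relatively open subset of $\sigma(T)$ has dimension at least $d(M)$.
\end{cor}

\section{Spectra of dimension greater than one}\label{s:ex}
A compact set $X\subset\C$ with more than one point is called {\it Ahlfors $d$-regular} if it is the support of a Borel measure $\mu$ such that, with some $c\ge1$,
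\begin{equation}\label{e:reg}
c^{-1}r^d\le\mu(B_r(z))\le c\,r^d\qquad\text{for }z\in X,\ 0<r\le\diam X.
\end{equation}
Such a set has Hausdorff dimension $d$ and meets $O(t^{-d})$ squares of a grid of mesh $t\to0$. In particular, it has area zero if $d<2$. Examples are the von Koch curve, the Sierpi\'nski gasket and,  for any $d\in(1,2)$, the four-corner Cantor set with ratio $4^{-1/d}$.

Let $X$ be Ahlfors $d$-regular with $1<d<2$. Since $d>1$, we can fix a number $\alpha$ with
\begin{equation}\label{e:alpha}
1-\frac d2\,<\,\alpha\,<\,\frac12.
\end{equation}
In this section $\calH$ is the Hilbert space of all $f\in L^2(\mu)$ for which
$$
\|f\|^2:=\int|f|^2\,d\mu+\iint\frac{|f(z)-f(w)|^2}{|z-w|^{d+2\alpha}}\,d\mu(z)\,d\mu(w)
$$
is finite. This is a Besov space on $X$ in the sense of \cite{jw}. Our second main result reads as follows.

\begin{thm}\label{t:ex}
The operator $(Tf)(z):=zf(z)$ is bounded in $\calH$ and $M$-hyponormal for some $M$, and $\sigma(T)=X$. If $S$ is a normal operator in a Hilbert space $\calK$ and $W\in L(\calK,\calH)$ satisfies $WS=TW$, then $W=0$. In particular, $T$ is completely non-normal.
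\end{thm}

Below, $C$ denotes constants which depend only on $X$, $\mu$ and $\alpha$, and never on $\la$. The upper bound in \eqref{e:reg} holds, with a larger constant, for all $z\in\C$ and $r>0$. Summation over dyadic annuli therefore gives
\begin{equation}\label{e:pot}
\begin{split}
\int_{|w-z|\le r}|w-z|^{-s}\,d\mu(w)&\le C_s\,r^{d-s}\qquad(s<d),\\
\int_{|w-z|\ge r}|w-z|^{-s}\,d\mu(w)&\le C_s\,r^{d-s}\qquad(s>d).
\end{split}
\end{equation}
We need a fractional Hardy inequality and an inequality of Stein--Weiss type. Both follow familiar patterns (cf.\ \cite{dy,stw}). We include the proofs because uniformity in $\la$ is essential.

\begin{lem}\label{l:hardy}
For all $f\in\calH$ and $\la\in\C$ we have
$$
\int\frac{|f(z)|^2}{|z-\la|^{2\alpha}}\,d\mu(z)\,\le\,C\|f\|^2.
$$
\end{lem}
\begin{proof}
If $\la'\in X$ is nearest to $\la$, then $|z-\la'|\le2|z-\la|$ on $X$. So we may assume that $\la\in X$ and, after a translation, that $\la=0$. Replacing $f$ by $\min\{|f|,n\}$ and using monotone convergence, we may also assume that $f$ is bounded. Then the integral $J$ in question is finite, as $2\alpha<d$.

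Let $a\ge1$. The points with $|z|>\diam X/a$ contribute at most $(a/\diam X)^{2\alpha}\|f\|^2$ to $J$. For the other $z\ne0$ we average the inequality $|f(z)|^2\le2|f(z)-f(w)|^2+2|f(w)|^2$ over $w\in B_{a|z|}(0)$ and obtain from \eqref{e:reg}
$$
\frac{|f(z)|^2}{|z|^{2\alpha}}\le\frac{2c}{a^d|z|^{d+2\alpha}}\int_{|w|<a|z|}\big(|f(z)-f(w)|^2+|f(w)|^2\big)\,d\mu(w).
$$
Now integrate with respect to $z$. Since $|z-w|\le2a|z|$, the first term yields at most $Ca^{2\alpha}\|f\|^2$. By Fubini's theorem and \eqref{e:pot}, the second term yields at most $Ca^{2\alpha-d}J$. Here, $C$ does not depend on $a$. Choosing $a$ with $Ca^{2\alpha-d}\le\frac12$ completes the proof.
\end{proof}

\begin{lem}\label{l:sw}
For all $f,g\in\calH$ and $\la\in\C$ we have
$$
\iint\frac{|f(z)|\,|g(w)|}{|z-w|^{d+2\alpha-1}}\,d\mu(z)\,d\mu(w)\,\le\,C\,\|(z-\la)f\|\,\|g\|,
$$
provided that $(z-\la)f\in\calH$.
\end{lem}
\begin{proof}
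After a translation, $\la=0$. Put $s:=d+2\alpha-1\in(0,d)$. If $d-s<t<d$ and $z\ne0$, then
\begin{equation}\label{e:conv}
\int|z-w|^{-s}|w|^{-t}\,d\mu(w)\le C_t\,|z|^{d-s-t}.
\end{equation}
This follows by applying \eqref{e:pot} to the regions $|w|\le|z|/2$ and $|w-z|\le|z|/2$ and to the remaining region, on which $|w|\le3|w-z|$.

Consider the kernel $k(z,w):=|z|^{\alpha-1}|z-w|^{-s}|w|^\alpha$. By \eqref{e:alpha}, both $t=\frac d2-\alpha$ and $t=\frac d2+1-\alpha$ lie in the interval $(d-s,d)=(1-2\alpha,d)$. So \eqref{e:conv} gives
$$
\int k(z,w)|w|^{-d/2}\,d\mu(w)\le C|z|^{-d/2},\qquad\int k(z,w)|z|^{-d/2}\,d\mu(z)\le C|w|^{-d/2}.
$$
By Schur's test, $k$ defines an operator of norm at most $C$ in $L^2(\mu)$. The integrand in the lemma equals $k(z,w)\cdot|z|^{-\alpha}|zf(z)|\cdot|w|^{-\alpha}|g(w)|$, and the assertion follows from Lemma \ref{l:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:ex}}]
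We first treat multipliers and the spectrum, then the estimate \eqref{e:M}, and finally the intertwining relation.

\medskip\noindent{\bf 1.} If $u$ is a Borel function on $X$ with $|u|\le1$ and $h\in\calH$, then
\begin{equation}\label{e:mult}
\|uh\|^2\le2\|h\|^2+2\int|h(w)|^2\int\frac{|u(z)-u(w)|^2}{|z-w|^{d+2\alpha}}\,d\mu(z)\,d\mu(w).
\end{equation}
For a Lipschitz function $u$ the inner integral is bounded by \eqref{e:pot}. Hence, Lipschitz functions are bounded multipliers of $\calH$. It follows that $T$ is bounded and $\sigma(T)\subset X$. For $\la\in X$ the function $(z-\la)^{-1}$ is not in $L^2(\mu)$, by \eqref{e:reg} and $d<2$. So the constant function $1$ is not in $\ran(T-\la)$, and $\sigma(T)=X$.

Next, let $\la\in\C$ and $u(z):=(\ol z-\ol\la)/(z-\la)$. Then
$$
|u(z)-u(w)|\le\min\Big\{2,\frac{4|z-w|}{|w-\la|}\Big\}.
$$
By \eqref{e:pot}, the inner integral in \eqref{e:mult} is at most $C|w-\la|^{-2\alpha}$. Lemma \ref{l:hardy} yields $\|uh\|\le C\|h\|$. With $h=(T-\la)f$ this reads
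\begin{equation}\label{e:conj}
\|(\ol z-\ol\la)f\|\le C\|(T-\la)f\|,\qquad f\in\calH.
\end{equation}

\medskip\noindent{\bf 2.} Let $f,g\in\calH$ and $\la\in\C$. Multiplying out the integrands, we find
$$
((T-\la)g,f)-(g,(\ol z-\ol\la)f)=\iint\frac{(z-w)\big(g(w)\ol{f(z)}-g(z)\ol{f(w)}\big)}{|z-w|^{d+2\alpha}}\,d\mu(z)\,d\mu(w).
$$
From Lemma \ref{l:sw} and \eqref{e:conj} we obtain
$$
|(g,(T-\la)^*f)|=|((T-\la)g,f)|\le C\|g\|\,\|(T-\la)f\|.
$$
As $C$ does not depend on $\la$, the operator $T$ satisfies \eqref{e:M}.

\medskip\noindent{\bf 3.} Let $\varphi\in L^\infty(\mu)$ with $|\varphi|\le1$ and set $\psi(f):=\int f\varphi\,d\mu$. By \eqref{e:alpha} we have $2-2\alpha<d$, so $\int|z-\la|^{2\alpha-2}\,d\mu(z)\le C$ for all $\la\in\C$. The Cauchy--Schwarz inequality and Lemma \ref{l:hardy}, applied to $(T-\la)f$, give
\begin{equation}\label{e:psi}
|\psi(f)|\le C\|(T-\la)f\|,\qquad f\in\calH,\ \la\in\C.
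\end{equation}
Let $WS=TW$, let $E$ be the spectral measure of $S$, and let $x\in\calK$. Divide the plane into disjoint half-open squares $Q$ of side length $t\le1$. If $\ol Q\cap X=\varnothing$, then $WE(Q)=0$ by Rosenblum's corollary. For each of the remaining $O(t^{-d})$ squares, \eqref{e:psi} implies
$$
|\psi(WE(Q)x)|\le C\|W(S-z_Q)E(Q)x\|\le Ct\,\|W\|\,\|E(Q)x\|.
$$
The vectors $E(Q)x$ are mutually orthogonal, and so
$$
|\psi(Wx)|\le Ct^{1-d/2}\|W\|\,\|x\|.
$$
Letting $t\to0$ we get $\psi(Wx)=0$. Since $\varphi$ was arbitrary, $Wx=0$. For the last assertion, let $W$ be the embedding of a reducing subspace on which $T$ is normal.
\end{proof}

We close the section with two consequences. Recall that two operators are {\it quasisimilar} if they are intertwined in both directions by injective operators with dense range.

\begin{cor}
There are $M$-hyponormal operators which are not quasisimilar, and hence not similar, to any hyponormal operator.
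\end{cor}
\begin{proof}
Let $T$ be as in Theorem \ref{t:ex} and suppose that $T$ is quasisimilar to a hyponormal operator $S$. By a theorem of S.~Clary \cite{cl}, if $S$ is hyponormal and $VT=SV$ with an operator $V$ having dense range, then $\sigma(S)\subset\sigma(T)$. Hence, $\sigma(S)$ has area zero, and $S$ is normal by Putnam's theorem. This contradicts Theorem \ref{t:ex}.
\end{proof}

\begin{cor}\label{c:final}
For $d\in[0,2]$ the following two conditions are equivalent.
\begin{enumerate}
\item[{\rm(i)}] For every $M$, each $M$-hyponormal operator whose spectrum has area zero and Hausdorff dimension $d$ is normal.
\item[{\rm(ii)}] $d\le1$.
\end{enumerate}
Moreover, the number $d(M)$ in Theorem {\rm\ref{t:lsf}} cannot be chosen independently of $M$.
\end{cor}
\begin{proof}
By Corollary \ref{c:dim1}, (ii) implies (i). For $1<d<2$, Theorem \ref{t:ex} provides a counterexample to (i), and letting $d\to1$ proves the last statement. For $d=2$, add to one of these operators a normal summand whose spectrum has area zero and dimension two.
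\end{proof}

\section{Concluding remarks}
For hyponormal operators it is the area of the spectrum which decides whether normality is forced. For the class of all $M$-hyponormal operators we have shown that the threshold is Hausdorff dimension one, and that the case of dimension exactly one still belongs to the normal side. We have not determined the best value of $d(M)$ for a fixed $M$, and the constants in section \ref{s:lsf} are certainly far from optimal. In particular, we do not know whether there are counterexamples to Putnam's theorem with $M$ arbitrarily close to one.

\end{document}
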